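# Shortest chains in Tamari lattices and the exact distortion of the symmetric Thompson monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy showed that the Tamari lattice $\mathcal T_n$ contains comparable elements whose shortest saturated chain has length $\ell$, but whose rotation distance is at most $12\ell/n$. We solve the underlying extremal problem exactly for every $n$. In particular, the optimal constant in place of $12$ is $3+2\sqrt2$. We also prove that the symmetric Thompson monoid has an element of length $d\ge1$ in Thompson's group $F$ and of length $\ell$ in the monoid if and only if $d\le \ell\le (d+2)^2/8$. The proofs use a bipartite crossing graph: its number of edges gives the length of a shortest chain, and its degeneracy gives a lower bound for the rotation distance. Finally, we answer Dehornoy's fellow traveller question for the Polish normal form.

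## 1. Introduction

Let $\mathcal T_n$ be the set of binary trees with $n$ internal nodes. An *up-rotation* replaces a subtree $T_0(T_1T_2)$ by $(T_0T_1)T_2$. In the Tamari order, $T\le U$ means that $U$ is obtained from $T$ by up-rotations.

Write $d(T,U)$ for the least number of rotations, in either direction, that transform $T$ into $U$. For $T\le U$, write $d^+(T,U)$ for the least number of up-rotations that do so. This is the length of a shortest saturated chain from $T$ to $U$. Put
$$\rho(n)=\max_{T<U\text{ in }\mathcal T_n}\frac{d^+(T,U)}{d(T,U)}\qquad(n\ge2).$$

Thompson's group $F$ is generated by the set $\mathbf A$ of elements $a_\alpha$, where $a_\alpha$ acts on trees as the up-rotation at the binary address $\alpha$. The *symmetric Thompson monoid* $F^+_{\rm sym}$ is the submonoid generated by $\mathbf A$. We write $\|f\|$ for the $\mathbf A$-length in the group and $\|f\|^+$ for the $\mathbf A$-length in the monoid.

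### Previous results

Dehornoy [2, §5.3] constructed elements $f_p\in F^+_{\rm sym}$ with
$$\|f_p\|\le 3p+1,\qquad \|f_p\|^+=(p+1)(p+2)/2 .$$
So $\|f\|^+$ can be as large as about $\|f\|^2/18$, and the embedding of $F^+_{\rm sym}$ in $F$ is not quasi-isometric. He deduced that $\rho(n)\ge n/12$ for even $n$. This is the precise form of his "$12\ell/n$" theorem. It matters that the chain is a shortest one: the bottom and top of $\mathcal T_n$ are at distance $n-1$, but they are also joined by a chain of length $\binom n2$.

We know of no later improvement of these bounds, and of no matching upper bound. Several neighbouring problems have been settled:

- Pournin [9] proved that the diameter of $d$ on $\mathcal T_n$ is $2n-6$ for all $n\ge11$, extending Sleator, Tarjan and Thurston [10].
- Pons [8] described the length of a *longest* chain of a Tamari interval.
- Dorfer [3] proved that computing $d$ is NP-hard.

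### New results

Our main theorem gives the exact trade-off between $n$, $d$ and $d^+$.

**Theorem A.** *Let $n\ge2$.*

1. *For all $T<U$ in $\mathcal T_n$ there are integers $1\le p\le q$ with $p+q\le n$ such that*
$$d(T,U)\ge 2p+q-2\qquad\text{and}\qquad d^+(T,U)\le pq .$$
2. *For all integers $1\le p\le q$ with $p+q\le n$ there are $T<U$ in $\mathcal T_n$ for which both inequalities are equalities.*

**Corollary B.** *For every $n\ge 2$,*
$$\rho(n)=\max_{1\le p\le n/2}\frac{p(n-p)}{n+p-2}\qquad\text{and}\qquad \frac{n}{3+2\sqrt2}<\rho(n)<\frac{n+4}{3+2\sqrt2},$$
*where $p$ ranges over integers. Thus Dehornoy's constant $12$ can be replaced by $3+2\sqrt2=5.828\ldots$ for all $n$, and by no smaller constant. Moreover, the maximum of $d^+$ on $\mathcal T_n$ is $\lfloor n^2/4\rfloor$.*

**Theorem C.** *Let $d,\ell$ be positive integers. There is $f\in F^+_{\rm sym}$ with $\|f\|=d$ and $\|f\|^+=\ell$ if and only if*
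$$d\le \ell\le (d+2)^2/8 .$$
*In particular, the distortion function of $F^+_{\rm sym}$ in $F$ is exactly $\lfloor (d+2)^2/8\rfloor$.*

These results follow from a statement about every individual pair. View trees as triangulations of a polygon. In Section 2 we attach to $T\le U$ a bipartite *crossing graph* $\Gamma(T,U)$. The *degeneracy* of a graph is the largest minimum degree of a nonempty subgraph; it is $0$ for the empty graph.

**Theorem D.** *Let $T\le U$, and let $r$ be the number of diagonals of $T$ that are not in $U$. If $\Gamma(T,U)$ has $e$ edges and degeneracy $\delta$, then*
$$d^+(T,U)=r+e\qquad\text{and}\qquad d(T,U)\ge r+\delta .$$

The proof also shows that $d^+$ can be computed in linear time. In Section 6 we prove that Dehornoy's Polish normal form always gives a shortest positive word, and we answer his fellow traveller question.

Some ingredients have precedents. Our coordinates are the bracket vectors of Huang and Tamari [5] and Pallo [7]. Counting unavoidable steps of a chain generalizes the argument Dehornoy used for $f_p$; a related principle for torsion classes is [4, Proposition 2.6]. Bounding flip distances through graphs of mutually obstructing edges is in the spirit of the conflict graphs of [1, 3]. No result of [1, 3, 4] is used below.

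## 2. Preliminaries

### Triangulations

We identify $\mathcal T_n$ with the set of triangulations of a convex polygon with vertices $0,1,\dots,n+1$, as in [10]. The side $[0,n+1]$ is the root, and the sides $[v-1,v]$ are the leaves. A triangulation is regarded as its set of edges, sides included. It has $n-1$ diagonals. We always write edges as $[i,j]$ with $i<j$. Two edges *cross* if their endpoints strictly interleave.

For $1\le v\le n$, let $\mathrm{lo}_T(v)$ and $\mathrm{hi}_T(v)$ be the lowest and the highest neighbour of $v$ in $T$. The $n$ triangles of $T$ are exactly
$$\big(\mathrm{lo}_T(v),\,v,\,\mathrm{hi}_T(v)\big),\qquad 1\le v\le n .$$
The $n$ edges $[\mathrm{lo}_T(v),\mathrm{hi}_T(v)]$ are distinct.

We use two facts repeatedly. The first holds because edges of $T$ do not cross. The second holds because $[\mathrm{lo}_T(m),\mathrm{hi}_T(m)]\in T$.

**(N)** If $[i,j]\in T$ and $i<v<j$, then $i\le \mathrm{lo}_T(v)$ and $\mathrm{hi}_T(v)\le j$.

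**(H)** If $k=\mathrm{lo}_T(m)\ge1$, then $\mathrm{hi}_T(k)>m$.

With the convention $\mathrm{lo}_T(n+1)=0$, fact (N) and the triangle with middle vertex $k$ give
$$\mathrm{hi}_T(k)=\min\{m>k:\ \mathrm{lo}_T(m)<k\}.\tag{1}$$
Hence $\mathrm{lo}_T$ determines $T$. By symmetry, so does $\mathrm{hi}_T$.

A diagonal of $T$ is *left* if it has the form $[\mathrm{lo}_T(m),m]$, and *right* if it has the form $[k,\mathrm{hi}_T(k)]$, where $1\le k,m\le n$. Every diagonal $[i,j]$ is of exactly one kind. Indeed, exactly one of its two triangles has its third vertex outside the interval from $i$ to $j$. The diagonal is left if that vertex exceeds $j$, and right otherwise.

An up-rotation is the flip of a right diagonal $[j,y]$, where $y=\mathrm{hi}(j)$. We call it the *rotation at $j$*. It takes place in a quadrilateral $x<j<m<y$, where $x=\mathrm{lo}(j)$ and $m$ is the second highest neighbour of $j$. It replaces $[j,y]$ by $[x,m]$. Its only effects on the coordinates are
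$$\mathrm{lo}(m):\ j\mapsto x,\qquad \mathrm{hi}(j):\ y\mapsto m.\tag{2}$$
In particular,
$$T\le U\ \Longrightarrow\ \mathrm{lo}_U\le \mathrm{lo}_T\ \text{ and }\ \mathrm{hi}_U\le \mathrm{hi}_T.\tag{3}$$

### The crossing graph

Let $T\le U$. For $1\le k,m\le n$ put
$$L_m=[\mathrm{lo}_T(m),m]\in T,\qquad R_k=[k,\mathrm{hi}_U(k)]\in U.$$
If $\mathrm{lo}_T(m)<k<m$, then $\mathrm{hi}_U(k)\le \mathrm{hi}_T(k)\le m$ by (3) and (N), so these two edges do not cross. Therefore $R_k$ and $L_m$ cross if and only if
$$k<\mathrm{lo}_T(m)<\mathrm{hi}_U(k)<m.\tag{4}$$

**Definition.** The bipartite graph $\Gamma(T,U)$ has the left diagonals of $T$ on one side and the right diagonals of $U$ on the other. Two of them are adjacent when they cross. Isolated vertices are discarded.

### Trees and group elements

We use the partial action $T*f$ of $F$ on trees [2, §2.4]. For any two trees $T,U$ of the same size there is a unique $f$ with $U=T*f$. An *expansion* of the pair $(T,U)$ is obtained by repeatedly replacing the same leaf of both trees by a node with two leaves. The following standard lemma lets us pass between trees and group elements.

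**Lemma 2.1.** *Expansion preserves the relation $\le$ and the values of $d$ and $d^+$. If $U=T*f$, then $\|f\|=d(T,U)$. Moreover, $f\in F^+_{\rm sym}$ if and only if $T\le U$, and in that case $\|f\|^+=d^+(T,U)$.*

*Proof.* A rotation path can be expanded tree by tree. Conversely, take a path between the expanded trees, and in every tree delete one fixed new leaf and suppress its parent. A rotation between $T_0(T_1T_2)$ and $(T_0T_1)T_2$ becomes trivial if the deleted leaf is one of $T_0,T_1,T_2$. Otherwise it remains a rotation in the same direction. So expansion changes neither comparability nor $d$ nor $d^+$.

A rotation path from $T$ to $U$ spells a word for $f$. Conversely, every word for $f$ acts letter by letter on a sufficiently large expansion of $T$. Positive words correspond to paths of up-rotations. The other assertions follow. ∎

## 3. The length of a shortest chain

**Proposition 3.1.** *If $T\le U$, then $d^+(T,U)=|T\setminus U|+e$, where $e$ is the number of edges of $\Gamma(T,U)$.*

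*Proof.* Fix $U$. Call a triangulation $S$ *admissible* if $\mathrm{lo}_U\le \mathrm{lo}_S$. By (3), every $S\le U$ is admissible. For $0\le j<m\le n$ put
$$P_m(j)=\{k:\ 1\le k\le j<\mathrm{hi}_U(k)\le m\},$$
and define
$$\Phi(S)=\sum_{m=1}^n|P_m(\mathrm{lo}_S(m))| .$$

*Step 1: $P_m(\mathrm{lo}_U(m))=\varnothing$ for all $m$, so $\Phi(U)=0$.*

Let $j=\mathrm{lo}_U(m)$ and suppose $k\in P_m(j)$. Then $j\ge1$ and $\mathrm{hi}_U(j)\le \mathrm{hi}_U(k)\le m$. Here the first inequality is trivial if $k=j$, and follows from (N) if $k<j$. This contradicts (H).

*Step 2: an up-rotation of an admissible $S$ lowers $\Phi$ by at most $1$.*

Let the quadrilateral be $x<j<m<y$. By (2), the only change in $\Phi$ is that $P_m(j)$ is replaced by $P_m(x)$. If $k\in P_m(j)$ and $k<j$, then (N) applied to $R_k$ gives
$$k\le \mathrm{lo}_U(j)\le \mathrm{lo}_S(j)=x .$$
So $k\in P_m(x)$. Thus $P_m(j)\setminus\{j\}\subseteq P_m(x)$.

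*Step 3: every admissible $S\ne U$ has an up-rotation that preserves admissibility and lowers $\Phi$ by exactly $1$.*

Let $m_0$ be least with $\mathrm{lo}_U(m_0)<\mathrm{lo}_S(m_0)$, and put $j=\mathrm{lo}_S(m_0)\ge1$. By (H), $\mathrm{hi}_S(j)>m_0$. So we can rotate at $j$, and the quadrilateral $x<j<m<y$ has $m\ge m_0$.

By minimality of $m_0$ we have $x=\mathrm{lo}_S(j)=\mathrm{lo}_U(j)$. Since $\mathrm{lo}_U(m_0)<j<m_0$, fact (N) gives
$$\mathrm{hi}_U(j)\le m_0\le m.\tag{5}$$

To check admissibility, let $z=\mathrm{lo}_U(m)$. We know that $z\le \mathrm{lo}_S(m)=j$, and we need $z\le x$. If $z>x$, then (N) applied to $[x,\mathrm{hi}_U(j)]\in U$ gives $\mathrm{hi}_U(z)\le \mathrm{hi}_U(j)\le m$. This contradicts (H).

By (5), $j\in P_m(j)$, and clearly $j\notin P_m(x)$. Any $k\in P_m(x)\setminus P_m(j)$ would satisfy $k\le x<\mathrm{hi}_U(k)\le j$. It would then lie in $P_j(\mathrm{lo}_U(j))$, which is empty by Step 1. Together with Step 2, this gives $P_m(x)=P_m(j)\setminus\{j\}$, as required.

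Steps 1–3 show that $d^+(T,U)=\Phi(T)$.

*Step 4: evaluation of $\Phi(T)$.*

We count the pairs $(k,m)$ with
$$1\le k\le \mathrm{lo}_T(m)<\mathrm{hi}_U(k)\le m\le n .$$
They fall into three classes.

(a) *Pairs with $\mathrm{hi}_U(k)=m$.* Fix $k$ and put $m=\mathrm{hi}_U(k)$. If $m<\mathrm{hi}_T(k)$, then $m\le n$ and $k\le \mathrm{lo}_T(m)$ by (N), so the pair is counted. If $m=\mathrm{hi}_T(k)$, then $\mathrm{lo}_T(m)<k$ by (1), so it is not counted. By (3), the first case occurs exactly when $[k,\mathrm{hi}_T(k)]\notin U$. So this class corresponds bijectively to the right diagonals of $T$ not in $U$.

(b) *Pairs with $\mathrm{hi}_U(k)<m$ and $k=\mathrm{lo}_T(m)$.* For such a pair, $L_m=[k,m]\notin U$. Conversely, suppose $L_m=[k,m]\notin U$. Then $\mathrm{lo}_U(m)<k<m$ by (3), so $k\ge1$ and $\mathrm{hi}_U(k)\le m$ by (N). Equality is impossible because $[k,m]\notin U$. So this class corresponds bijectively to the left diagonals of $T$ not in $U$.

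(c) *The remaining pairs.* These are the pairs satisfying (4), that is, the edges of $\Gamma(T,U)$.

Hence $\Phi(T)=|T\setminus U|+e$. ∎

**Remark 3.2.** Define $D(0)=0$ and $D(v)=1+D(\mathrm{lo}_U(v))$ for $1\le v\le n$. Each rotation in Step 3 changes one value of $\mathrm{lo}_S$ from $j$ to $\mathrm{lo}_U(j)$. Therefore
$$d^+(T,U)=\sum_{m=1}^n\big(D(\mathrm{lo}_T(m))-D(\mathrm{lo}_U(m))\big),$$
which can be computed with $O(n)$ arithmetic operations.

## 4. A lower bound for the rotation distance

Fix $T\le U$. Call an edge *foreign* if it belongs to neither $T$ nor $U$. In this section, paths may use flips in both directions.

**Proposition 4.1.** *Suppose $\Gamma(T,U)$ has a nonempty subgraph $G$ of minimum degree at least $\delta\ge1$. Then every flip path from $T$ to $U$ passes through a triangulation with at least $\delta$ foreign diagonals.*

*Proof.* Say that a triangulation $S$

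- *settles* $R_k$ if $R_k\in S$;
- *settles* $L_m$ if $S\cap U$ contains an edge $[x,m]$ with $x<\mathrm{lo}_T(m)$.

The triangulation $T$ settles no vertex of $G$: each $R_k$ in $G$ crosses an edge of $T$, and $T$ has no edge $[x,m]$ with $x<\mathrm{lo}_T(m)$. The triangulation $U$ settles every $R_k$.

Let $S$ be the first triangulation on the path that settles a vertex of $G$. Let $\varepsilon$ be the diagonal inserted by the flip that produces $S$. No edge of $S$ other than $\varepsilon$ can witness that a vertex of $G$ is settled.

**Case 1: $S$ settles a vertex $L_m$ of $G$.**

Then $\varepsilon=[x,m]\in U$ with $x<\mathrm{lo}_T(m)$. Let $R_k$ be a neighbour of $L_m$ in $G$, so that (4) holds. Since $\mathrm{hi}_U(k)<m$, we have $R_k\ne\varepsilon$. Hence $R_k\notin S$, and so $\mathrm{hi}_S(k)\ne \mathrm{hi}_U(k)$.

We claim that $x<k$. If $x>k$, then $\varepsilon$ crosses $R_k$, although both lie in $U$. If $x=k$, then $\mathrm{hi}_U(k)\ge m$, contrary to (4). So $x<k<m$, and (N) applied to $\varepsilon\in S$ gives $\mathrm{hi}_S(k)\le m$.

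We assign to $k$ a foreign edge $\varphi(k)\in S$.

- *First kind: $\mathrm{hi}_S(k)>\mathrm{hi}_U(k)$.* Put $\varphi(k)=[k,\mathrm{hi}_S(k)]$. This edge is not in $U$. We have $k<\mathrm{lo}_T(m)<\mathrm{hi}_S(k)\le m$. So the edge either crosses $L_m$ or joins $m$ to a vertex below $\mathrm{lo}_T(m)$. In both cases it is not in $T$.
- *Second kind: $\mathrm{hi}_S(k)<\mathrm{hi}_U(k)$.* Put $\varphi(k)=[\mathrm{lo}_S(k),\mathrm{hi}_S(k)]$. We have $\mathrm{lo}_S(k)<k<\mathrm{hi}_S(k)<\mathrm{hi}_U(k)\le \mathrm{hi}_T(k)$. So this edge crosses both $[k,\mathrm{hi}_U(k)]\in U$ and $[k,\mathrm{hi}_T(k)]\in T$.

The map $\varphi$ is injective on each kind. Suppose that $\varphi(k)=\varphi(k')$, with $k$ of the first kind and $k'$ of the second. Then $k=\mathrm{lo}_S(k')<k'$ and
$$\mathrm{hi}_U(k)<\mathrm{hi}_S(k)=\mathrm{hi}_S(k')<\mathrm{hi}_U(k').$$
But (4) gives $k<k'<\mathrm{lo}_T(m)<\mathrm{hi}_U(k)$, so $\mathrm{hi}_U(k')\le \mathrm{hi}_U(k)$ by (N). This is a contradiction. Hence $\varphi$ is injective. Since $L_m$ has at least $\delta$ neighbours in $G$, the triangulation $S$ has at least $\delta$ foreign diagonals.

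**Case 2: $S$ settles no vertex $L_m$ of $G$.**

Then $S$ contains a vertex $R_k$ of $G$. Let $L_m$ be a neighbour of $R_k$ in $G$. It crosses $R_k$, so $L_m\notin S$ and $\mathrm{lo}_S(m)\ne \mathrm{lo}_T(m)$.

We assign to $m$ a foreign edge $\psi(m)\in S$.

- *First kind: $\mathrm{lo}_S(m)<\mathrm{lo}_T(m)$.* Put $\psi(m)=[\mathrm{lo}_S(m),m]$. This edge is not in $T$. It is not in $U$ either, because $S$ does not settle $L_m$.
- *Second kind: $\mathrm{lo}_S(m)>\mathrm{lo}_T(m)$.* Put $\psi(m)=[\mathrm{lo}_S(m),\mathrm{hi}_S(m)]$. We have $\mathrm{lo}_U(m)\le \mathrm{lo}_T(m)<\mathrm{lo}_S(m)<m<\mathrm{hi}_S(m)$. So this edge crosses both $L_m\in T$ and $[\mathrm{lo}_U(m),m]\in U$.

Again $\psi$ is injective on each kind. Suppose that $\psi(m)=\psi(m')$, with $m$ of the first kind and $m'$ of the second. Then $m=\mathrm{hi}_S(m')>m'$ and
$$\mathrm{lo}_T(m')<\mathrm{lo}_S(m')=\mathrm{lo}_S(m)<\mathrm{lo}_T(m).$$
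But (4) gives $\mathrm{lo}_T(m)<\mathrm{hi}_U(k)<m'<m$, so $\mathrm{lo}_T(m')\ge \mathrm{lo}_T(m)$ by (N). This is a contradiction. Hence $\psi$ is injective, and $S$ has at least $\delta$ foreign diagonals. ∎

**Proof of Theorem D.** The formula for $d^+$ is Proposition 3.1. A flip path from $T$ to $U$ must insert each of the $r$ diagonals of $U\setminus T$. By Proposition 4.1, it also inserts at least $\delta$ foreign diagonals. Each flip inserts one diagonal, so $d(T,U)\ge r+\delta$. ∎

## 5. The extremal results

### Upper bounds

**Lemma 5.1.** *If $T<U$ and $r=|T\setminus U|$, then $\Gamma(T,U)$ has at most $r-1$ vertices.*

*Proof.* A vertex $L_m$ crosses an edge of $U$, so it is a left diagonal of $T$ not in $U$. A vertex $R_k$ crosses an edge of $T$, so $R_k\notin T$ and $\mathrm{hi}_U(k)<\mathrm{hi}_T(k)$. Hence $[k,\mathrm{hi}_T(k)]$ is a right diagonal of $T$ not in $U$. The assignments
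$$L_m\mapsto L_m,\qquad R_k\mapsto[k,\mathrm{hi}_T(k)]$$
therefore inject the vertex set into $T\setminus U$.

To see that this injection is not onto, let $k$ be largest with $\mathrm{hi}_U(k)<\mathrm{hi}_T(k)$. It exists because $T<U$. Suppose that $R_k$ crosses some $L_m$, and put $j=\mathrm{lo}_T(m)$. By (4) and (N), we have $j>k$ and
$$\mathrm{hi}_U(j)\le \mathrm{hi}_U(k)<m\le \mathrm{hi}_T(j).$$
This contradicts the choice of $k$. So $[k,\mathrm{hi}_T(k)]\in T\setminus U$ is not in the image. ∎

**Lemma 5.2.** *A bipartite graph with $N$ vertices and degeneracy $\delta$ satisfies $N\ge2\delta$ and has at most $\delta(N-\delta)$ edges.*

*Proof.* A nonempty subgraph of minimum degree $\delta$ has at least $\delta$ vertices on each side, so $N\ge 2\delta$. Delete vertices of degree at most $\delta$, one at a time, until $2\delta$ vertices remain. The remaining bipartite graph has at most $\delta^2$ edges. So the total number of edges is at most $\delta(N-2\delta)+\delta^2$. ∎

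**Proof of Theorem A(1).** Let $r,e,\delta$ be as in Theorem D, and put
$$p=\delta+1,\qquad q=r-\delta.$$
Lemmas 5.1 and 5.2 give $2\delta\le r-1$ and $e\le\delta(r-1-\delta)$. Hence $1\le p\le q$, and $p+q=r+1\le n$. By Theorem D,
$$d(T,U)\ge r+\delta=2p+q-2$$
and
$$d^+(T,U)\le r+\delta(r-1-\delta)=(\delta+1)(r-\delta)=pq.\qquad∎$$

### Extremal pairs

Let $p,q\ge1$ and $n=p+q$. Let $\lambda$ be a partition with parts $p=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_q\ge1$. Put $\lambda_{q+1}=0$ and $|\lambda|=\sum_i\lambda_i$.

Let $T_\lambda$ consist of the sides of the polygon and the edges
$$[k,p+i]\qquad(2\le i\le q+1,\quad \lambda_i\le k\le\lambda_{i-1}).$$
These are $n$ nested edges, from $[p,p+2]$ out to the root side $[0,n+1]$. So $T_\lambda$ is a triangulation. Let $U_{p,q}$ be the triangulation with diagonals
$$[k,p+1]\quad(1\le k\le p-1),\qquad [0,m]\quad(p+1\le m\le n).$$

Dehornoy's examples correspond to staircase partitions. Equality in Theorem A will come from rectangles.

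**Lemma 5.3.** *We have $T_\lambda<U_{p,q}$ and $d^+(T_\lambda,U_{p,q})=|\lambda|$. If $q\ge p$ and $\lambda_1=\dots=\lambda_p=p$, then $d(T_\lambda,U_{p,q})=2p+q-2$.*

*Proof.* Write $T=T_\lambda$ and $U=U_{p,q}$. Both satisfy $\mathrm{lo}(k)=k-1$ for $k\le p$. For $1\le i\le q$ we have $\mathrm{lo}_T(p+i)=\lambda_i$ and $\mathrm{lo}_U(p+i)=0$. So $T$ is admissible, and Step 3 of Proposition 3.1 gives $T<U$. In Remark 3.2 we have $D(k)=k$ for $k\le p$, so $d^+(T,U)=|\lambda|$.

Every diagonal of $U$ has an endpoint in $\{0,p+1\}$, and no diagonal of $T$ does. So $r=n-1$. Under the extra hypothesis, the right diagonals $[k,p+1]$ of $U$ with $1\le k<p$ all cross the left diagonals $[p,p+i]$ of $T$ with $2\le i\le p$. So $\Gamma(T,U)$ contains $K_{p-1,p-1}$. Theorem D gives
$$d(T,U)\ge(n-1)+(p-1)=2p+q-2 .$$

For the reverse inequality we pass through the fan at vertex $0$, as in [10]. Every triangulation other than this fan has a flip that raises the degree of $0$. So $T$ reaches the fan in $n-1$ flips, and $U$ reaches it in $p-1$ flips. ∎

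**Proof of Theorem A(2).** Apply Lemma 5.3 to the partition with $q$ parts equal to $p$. If $p+q<n$, expand the pair to size $n$ and use Lemma 2.1. ∎

**Proof of Corollary B.** By Theorem A, the maximum of $d^+$ is the maximum of $pq$ subject to $1\le p\le q$ and $p+q\le n$. This is $\lfloor n^2/4\rfloor$.

Likewise, $\rho(n)$ is the maximum of $pq/(2p+q-2)$ over the same range. This quotient is nondecreasing in $q$, so we may take $q=n-p$. This gives the formula for $\rho(n)$.

Put $\theta=\sqrt2-1$ and $\kappa=\theta^2=1/(3+2\sqrt2)$. Since $1-\kappa=2\theta$,
$$\frac{p(n-p)}{n+p-2}=\kappa n+\frac{2\kappa n-(p-\theta n)^2}{n+p-2}.$$
As $\theta$ is irrational, the last term is less than $2\kappa n/(n-1)\le4\kappa$. This proves the upper bound.

Now let $p$ be the integer nearest to $\theta n$. Then $p\ge1$ and $p<(n+1)/2$, so $p\le n/2$. Also $(p-\theta n)^2\le\frac14<2\kappa n$. So the last term is positive, which proves the lower bound. ∎

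**Proof of Theorem C.** By Lemma 2.1, the pairs $(\|f\|,\|f\|^+)$ with $1\ne f\in F^+_{\rm sym}$ are exactly the pairs $(d(T,U),d^+(T,U))$ with $T<U$.

For such a pair $(d,\ell)$, clearly $d\le\ell$. Theorem A gives
$$\ell\le pq\le(2p+q)^2/8\le(d+2)^2/8 .$$

Conversely, fix $d\ge1$ and let $p_0=\lfloor(d+3)/4\rfloor$. For $1\le p\le p_0$ put $q=d+2-2p$, so that $q\ge2p-1\ge p$. Apply Lemma 5.3 to the partitions with $q$ parts whose first $p$ parts equal $p$. This realizes $(d,\ell)$ for every integer $\ell$ in
$$I_p=[\,p^2+q-p,\ pq\,]=[\,d+(p-1)(p-2),\ d+(p-1)(q-2)\,].$$

We have $I_1=\{d\}$. For $p\ge2$, the right endpoint of $I_{p-1}$ is $d+(p-2)q$, which is at least the left endpoint of $I_p$. So these intervals cover all integers from $d$ to
$$p_0(d+2-2p_0)=\frac{(d+2)^2-(d+2-4p_0)^2}{8}.$$
Since $d+2-4p_0\in\{-1,0,1,2\}$, this integer equals $\lfloor(d+2)^2/8\rfloor$. ∎

## 6. The Polish normal form

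We recall the construction of [2, §4]. Let $\widehat{\mathbf A}$ be the set of elements
$$\hat a_{\alpha,s}=a_\alpha a_{\alpha0}\cdots a_{\alpha0^{s-1}}\qquad(s\ge1).$$
In our notation, such an element performs $s$ successive rotations at one vertex $j$. By (2), it lowers $\mathrm{hi}(j)$ and changes no other value of $\mathrm{hi}$.

The *Polish word* of $S$ is its postfix encoding. For $v=1,\dots,n+1$ in turn, write $\bullet$, followed by one $\circ$ for each $j$ with $\mathrm{hi}_S(j)=v$, in decreasing order of $j$. Give this $\circ$ the *label* $(v,j)$. Labels occur in increasing order for the relation
$$(v,j)\prec(v',j')\iff v<v'\ \text{ or }\ (v=v'\text{ and }j>j').$$
The prefix ending at a letter $\circ$ determines its triangle, and hence its label.

Given two distinct trees, the *Polish algorithm* finds the first position where their words differ. To the tree having $\bullet$ there, it applies the unique element of $\widehat{\mathbf A}$ that keeps the earlier letters and turns this letter into $\circ$ [2, §4.2]. It repeats this until the trees agree.

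Run the algorithm on $(T,T*f)$. The *Polish normal form* of $f$ consists of the letters applied to the first tree, followed by the inverses of the letters applied to the second tree, in reverse order. It depends only on $f$ [2, §4.4].

At the end of [2], Dehornoy asks whether the paths given by the normal forms of $f$ and $fa_\alpha^{\pm1}$ stay uniformly close. The answer depends on which of the two generating sets defines the metric.

**Theorem E.**

1. *For every $f\in F^+_{\rm sym}$, the Polish normal form, written out in the letters $a_\alpha$, is a shortest positive word for $f$.*
2. *Let $f\in F$ and $g\in\widehat{\mathbf A}^{\pm1}$. For every $t$, the length-$t$ prefixes of the normal forms of $f$ and $fg$ represent elements at $\widehat{\mathbf A}$-distance at most $2$. (If $t$ exceeds the length of a word, the prefix is the whole word.)*
3. *For the $\mathbf A$-metric, the Hausdorff distance between the normal form paths of $f$ and $fa_\alpha$ is unbounded, even for $f\in F^+_{\rm sym}$.*

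*Proof.* Suppose that, at the first differing position, $S$ has $\bullet$ and $S'$ has $\circ$ with label $(v,j)$. Then $(v,j)$ is the $\prec$-least label occurring in just one of the two words, and $\mathrm{hi}_{S'}(j)=v<\mathrm{hi}_S(j)$. After the step, both words contain this label. Only one value of $\mathrm{hi}$ changes, so the step replaces $\mathrm{hi}_S(j)$ by $\mathrm{hi}_{S'}(j)$. This gives the following description.

**(P)** The normal form path from $T$ to $U$ has one step for each $j$ with $\mathrm{hi}_T(j)\ne \mathrm{hi}_U(j)$. That step changes $\mathrm{hi}(j)$ from $\mathrm{hi}_T(j)$ to $\mathrm{hi}_U(j)$. The coordinates that decrease come first, in increasing $\prec$-order of $(\mathrm{hi}_U(j),j)$. The coordinates that increase follow, in decreasing $\prec$-order of $(\mathrm{hi}_T(j),j)$.

*(1)* Let $S<U$, and take $m_0$ and $j=\mathrm{lo}_S(m_0)$ as in Step 3 of Proposition 3.1. The functions $\mathrm{lo}_S$ and $\mathrm{lo}_U$ agree below $m_0$, and $\mathrm{lo}_U(m_0)<j$. By formula (1) and fact (N), the two words have the same labels before $(m_0,j)$, while $(m_0,j)$ occurs for $U$ only.

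So the Polish step rotates at $j$ until $\mathrm{hi}(j)=m_0$. Iterating Step 3 does the same, because $m_0$ and $j$ remain unchanged until the rotation with $m=m_0$ has been made. Thus the normal form spells the shortest chain constructed in Section 3. Now apply Lemma 2.1.

*(2)* Choose $T$ large enough that $U=T*f$ and $U'=U*g$ are defined. The functions $\mathrm{hi}_U$ and $\mathrm{hi}_{U'}$ differ in one coordinate $j_0$. By (P), the two paths from $T$ change the coordinates other than $j_0$ in the same order and to the same values. Suppose they change $N$ such coordinates.

After $t\ge1$ steps, each path has changed the first $\min(t,N)$ or the first $\min(t-1,N)$ of them. So the two current trees differ in at most one coordinate besides $j_0$. By (P) again, they are joined by an $\widehat{\mathbf A}$-path of length at most $2$.

*(3)* Let $s\ge1$, $y=s+4$ and $n=y+s-1$. Let $T$ and $U$ both contain $[1,y]$ and $[2,y]$. Their other diagonals are
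$$T:\quad [v,y]\ \ (3\le v\le y-2),\qquad [1,v]\ \ (y<v\le n+1),$$
$$U:\quad [2,v]\ \ (4\le v\le y-1),\qquad [0,v]\ \ (y\le v\le n).$$
Let $U'$ be obtained from $U$ by the rotation at $1$. The coordinates that change on the way from $T$ to $U$ or $U'$ are $1$ and $3,\dots,y-2$, and all of them decrease. The target values are
$$\mathrm{hi}_U(1)=y,\qquad \mathrm{hi}_{U'}(1)=2,\qquad \mathrm{hi}_U(v)=\mathrm{hi}_{U'}(v)=v+1\quad(3\le v\le y-2).$$

By (P), the path to $U$ changes coordinate $1$ last. Just before that step, it reaches a triangulation $X$ that has no diagonal at $0$ and none of the $s$ diagonals $[v,y]$ with $3\le v\le y-2$.

The path to $U'$ changes coordinate $1$ first. So every triangulation on it contains either all these $s$ diagonals $[v,y]$, or all $s$ diagonals $[0,v]$ with $y\le v\le n$. This remains true if the path is subdivided into single rotations.

Hence $X$ is at rotation distance at least $s$ from every point of the second path. By Lemma 2.1, the same holds for the $\mathbf A$-distance between the corresponding elements of $F$. Since $s$ is arbitrary, the Hausdorff distance is unbounded. ∎
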